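\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ins}{\operatorname{ins}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{Enumeration of curves in abelian surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

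\begin{abstract}
We compute the number of genus $g$ curves through $g-2$ general points in a primitive linear system on a general abelian surface of characteristic $p$, and the number of curves in the same class through $g$ general points. There is no restriction on $p$, on the genus $g\geqslant 2$ or on the degree $d$, and every curve is counted once. The Bryan--Leung formulas remain true when $p$ does not divide $d$. When it does, they are corrected by an explicit Euler factor at $p$. The main step is to prove that a solution is immersed unless it comes from an inseparable isogeny.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blomme's papers \cite{Bl1,Bl2} study two enumerative problems on complex abelian surfaces by tropical methods. Both problems make sense over any algebraically closed field. In this paper we solve them for primitive classes in every positive characteristic.

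\subsection{Curves in complex abelian surfaces}

\subsubsection{Two enumerative problems.} Let $A$ be an abelian surface, let $L$ be a primitive ample class with $L^2=2d$, and let $g\geqslant 2$. By a genus $g$ curve we mean an integral curve of geometric genus $g$. One wants to count
\begin{enumerate}[label=(\Roman*)]
\item the genus $g$ curves of class $L$ that contain $g$ general points;
\item the genus $g$ curves in one linear system of class $L$ that contain $g-2$ general points.
\end{enumerate}

\subsubsection{Previous computations.} Let $\sigma_1(n)$ be the sum of the divisors of $n$, and put
$$DG_2=\sum_{n\geqslant 1}n\sigma_1(n)y^n,\qquad D^2G_2=\sum_{n\geqslant 1}n^2\sigma_1(n)y^n.$$
Bryan and Leung \cite{BL} computed the complex invariants $N_{g,d}$ and $N^{FLS}_{g,d}$ attached to the two problems:
\begin{equation}\label{eq BL}
\sum_d N_{g,d}\,y^d=g\,(DG_2)^{g-1},\qquad \sum_d N^{FLS}_{g,d}\,y^d=(DG_2)^{g-2}D^2G_2 .
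\end{equation}
Hodge and descendent insertions were added in \cite{BOPY}. Non-primitive classes were approached tropically in \cite{Bl1,Bl2}, and their invariants obey a multiple cover formula \cite{Bl3,BC}; see also \cite{OP}. The Severi varieties behind these numbers are studied in \cite{KLM,KL,Za}. All of this work is over $\CC$. We are not aware of an earlier solution of either problem in positive characteristic.

\subsection{Positive characteristic}

\subsubsection{The difficulty.} Over $\CC$, generic smoothness implies that a curve through the maximal number of general points is immersed, and therefore counts with multiplicity one. This argument is unavailable in characteristic $p$, and its conclusion can fail. Tyomkin \cite{Ty} found Severi varieties of toric surfaces whose general member is not nodal. For plane curves, the expected behaviour in every characteristic is a theorem of Christ, He and Tyomkin \cite{CHT}. Lifting to characteristic $0$ can give the length of a scheme of solutions, but not the number of curves.

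\subsubsection{The formulas.} Let $N^{(p)}_{g,d}$ and $N^{FLS,(p)}_{g,d}$ be the numbers of distinct solutions of (I) and (II) on a general primitively polarized abelian surface of characteristic $p$. Such a surface is ordinary. Let $V$ be the operator on power series defined by $V(y^d)=y^{pd}$.

\begin{theom}[\ref{theorem formulas}]
For every prime $p$ and every $g\geqslant 2$, both problems have finitely many solutions, and
\begin{align*}
\sum_d N^{(p)}_{g,d}\,y^d&=\frac{1-p^{2g-2}V}{1-V}\Big(g\,(DG_2)^{g-1}\Big),\\
\sum_d N^{FLS,(p)}_{g,d}\,y^d&=\frac{(1-p^{g}V)(1-p^{2g-1}V)}{(1-p^{g-1}V)(1-pV)}\Big((DG_2)^{g-2}D^2G_2\Big).
\end{align*}
\end{theom}

Thus the number of curves is the complex one whenever $p\nmid d$, even if $p=2$ and $g$ and $d$ are large. When $p\mid d$ it can be smaller. For instance, a linear system with $d=4$ contains $120$ curves of genus $3$ through a general point over $\CC$, and $86$ in characteristic $2$.

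\subsubsection{Singularities of the solutions.} Let $f:C\to A$ be the normalization of a solution. We say that the solution has \emph{type} $(a,b)$ if the $p$-primary part of the kernel of $f^*:\Pic^0A\to\Pic^0C$ has a connected part of order $p^a$ and an \'etale part of order $p^b$. The inequality $b>0$ means that $f$ factors through an inseparable isogeny onto $A$. This turns out to be the only source of cusps.

\begin{theom}[\ref{theorem immersion}]
The normalization map of a solution of type $(a,b)$ is an immersion if and only if $b=0$. If $b>0$, then $p\mid d$ and the curve is everywhere tangent to a translation invariant vector field.
\end{theom}

Both theorems concern primitive classes on the general surface. We do not treat non-primitive classes, nor special surfaces such as the supersingular ones.

\subsection{Relation to tropical multiplicities}

In a primitive class, the multiplicity given in \cite{Bl2} to a tropical curve $\Gamma$ in a fixed linear system is $\Lambda_\Gamma^\Sigma m_\Gamma$. Here $m_\Gamma$ is a product of $2g-2$ vertex multiplicities, and $\Lambda^\Sigma_\Gamma$ is an index in the period lattice. The two corrections in our second formula match these two factors. The integer $b$ divides each vertex multiplicity by $p^b$, and the integer $a$ divides $\Lambda_\Gamma^\Sigma$ by $p^a$. See Example \ref{example tropical}. The proofs themselves use no tropical geometry.

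\subsection{Method}

We specialize the surface to a product $E\times F$ of elliptic curves. This idea is due to Bryan and Leung \cite{BL}, and Zahariuc \cite{Za} applied it to Severi varieties. The solutions degenerate to combs, made of one copy of $E$ and $g-1$ elliptic curves isogenous to $F$. Serre--Tate theory provides equations for the deformations of a comb.

In small characteristic many of these isogenies are inseparable, even when $p\nmid d$. The comb is then a multiple point of the scheme of solutions, and we must show that it splits into distinct curves as soon as one of the isogenies is separable. For this we follow two logarithmic $1$-forms through the degeneration, and determine their leading terms with the Cartier operator. The fact that such leading terms are exact is familiar from the theory of wild covers \cite{He}. The additional point here is to control a linear combination of the two forms in which the leading terms cancel.

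\subsection{Plan of the paper}

Section 2 collects what we need about ordinary abelian varieties. Section 3 describes the solutions on a product and states the results. Section 4 contains the proofs, and Section 5 gives examples.

\section{Ordinary abelian surfaces and their isogenies}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $v_p$ is the $p$-adic valuation. We identify an elliptic curve with its dual.

\subsection{Serre--Tate parameters}

For an ordinary abelian variety $X$ over $k$, put $TX=\varprojlim X[p^n](k)$. Let $S$ be a complete noetherian local $k$-algebra with residue field $k$. We use the following facts \cite[\S 2]{Ka}.
\begin{enumerate}[label=(ST\arabic*)]
\item Formal deformations of $X$ over $S$ correspond to $\ZZ_p$-bilinear maps $q_X:TX\times TX^\vee\to 1+\mathfrak m_S$. The dual deformation corresponds to the transposed map.
\item A homomorphism $h:X\to Y$ lifts to given deformations if and only if $q_X(u,h^\vee v)=q_Y(hu,v)$ for all $u\in TX$ and $v\in TY^\vee$. The lift is unique.
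\item The $p$-divisible group of a deformation is, functorially, an extension of the constant group $TX\otimes\QQ_p/\ZZ_p$ by $\Hom(TX^\vee,\mu_{p^\infty})$.
\end{enumerate}
A deformation to which a polarization lifts is an abelian scheme over $S$. At a geometric point of $\Spec S$, the extension in (ST3) splits uniquely.

\subsection{Isogenies of elliptic curves}

Let $F$ be an ordinary elliptic curve and let $\varphi:F'\to F$ be an isogeny. Given generators $e_F$ of $TF$ and $e'$ of $TF'$, define $\alpha,\beta\in\ZZ_p$ by
$$\varphi(e')=\alpha e_F,\qquad \varphi^\vee(e_F)=\beta e'.$$
Then $\alpha\beta=\deg\varphi$. By Cartier duality, the inseparable degree of $\varphi$ is $\ins\varphi=p^{v_p(\beta)}$. We set $\sigma_1(x)=0$ if $x$ is not an integer, and use the same convention for all counts indexed by a degree.

\begin{lem}\label{lemma count isogenies}
The sum of $\ins\varphi$ over the isomorphism classes of isogenies $\varphi$ of degree $m$ onto $F$ with $p^a\mid\alpha$ and $p^b\mid\beta$ is $p^b\sigma_1(m/p^{a+b})$.
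\end{lem}

\begin{proof}
Write $m=p^rm'$ with $p\nmid m'$. The isogenies correspond to the subgroup schemes
$$\ker\varphi^\vee=H\times\mu_{p^{r-j}}\times\ZZ/p^j\subset F,$$
where $H$ has order $m'$ and $j=v_p(\beta)$. There are $\sigma_1(m')$ choices for $H$, and the conditions read $b\leqslant j\leqslant r-a$.
\end{proof}

\subsection{Polarized surfaces}

\subsubsection{The generic surface.} An ample class $L$ with $L^2=2d$ on an ordinary abelian surface is primitive exactly when the kernel of the associated polarization is $\ZZ/d\times\mu_d$. We then speak of a $(1,d)$-polarized surface. Ordinary surfaces are dense in the moduli space of polarized abelian surfaces \cite{NO}, and the $(1,d)$-polarized ones form an irreducible threefold \cite{dJ}. A surface over an algebraically closed extension of $k$ is called \emph{generic} if it lies over the generic point of this threefold.

Let $E$ and $F$ be non-isogenous ordinary elliptic curves, with generators $e_E$ and $e_F$ of their Tate modules. The class
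$$L_0=[E\times 0]+d\,[0\times F]$$
defines the polarization $\mathrm{diag}(d,1)$ of $E\times F$. A deformation of $E\times F$ has four parameters $Q_{XY}=q(e_X,e_Y)$, with $X,Y\in\{E,F\}$. By (ST1) and (ST2), the polarization lifts if and only if
\begin{equation}\label{eq polarization}
Q_{EF}=Q_{FE}^{\,d}.
\end{equation}
The universal polarized deformation $(\A,L)$ therefore lives over
$$R_0=k[[Q_{EE}-1,\;Q_{FE}-1,\;Q_{FF}-1]].$$
If $K$ is an algebraically closed field containing $R_0$, then $A=\A_K$ is a generic $(1,d)$-polarized surface.

\subsubsection{Isogenies onto the generic surface.} By (ST3),
$$A^\vee[p^\infty]=\Hom(\ZZ_pe_E\oplus\ZZ_pe_F,\mu_{p^\infty})\times(\QQ_p/\ZZ_p)e_E\times(\QQ_p/\ZZ_p)e_F .$$
Let $G_{a,b}\simeq\mu_{p^a}\times\ZZ/p^b$ be the product of the group of homomorphisms that kill $e_E$ and $p^ae_F$, and of the group generated by $p^{-b}e_F$.

\begin{lem}\label{lemma isogeny}
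Assume that $d'=d/p^{a+b}$ is an integer. There are a generic $(1,d')$-polarized surface $(A',L')$ and an isogeny $\pi:A'\to A$ such that $\ker\pi^\vee=G_{a,b}$ and $\pi_*L'=L$. They are defined over a finite extension of $R_0$.
\end{lem}

\begin{proof}
Let $\psi:F'\to F$ be the isogeny of degree $p^{a+b}$ with $\alpha=p^a$ and $\beta=p^b$. Over $S=R_0[Q_{FF}^{1/p^b}]$, deform $E\times F'$ with parameters
$$Q'_{EE}=Q_{EE},\quad Q'_{F'E}=Q_{FE}^{\,p^a},\quad Q'_{EF'}=Q_{FE}^{\,d/p^b},\quad Q'_{F'F'}=Q_{FF}^{\,p^{a-b}}.$$
By (ST2) and \eqref{eq polarization}, the isogeny $\mathrm{id}\times\psi$ lifts. Since $Q'_{EF'}=(Q'_{F'E})^{d'}$, the polarization $\mathrm{diag}(d',1)$ lifts too. The map from the polarized deformation ring of $E\times F'$ to $S$ is a finite map of three-dimensional domains, hence injective. So the fibre $A'$ over $K$ is generic. The kernel of $\pi^\vee$ is read from (ST3), and the equality $\pi_*L'=L$ is checked on the special fibre.
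\end{proof}

\subsection{The Cartier operator on an elliptic curve}

Let $\Car$ be the Cartier operator on the $1$-forms of a smooth curve over a perfect ring. It is additive, it satisfies $\Car(h^p\xi)=h\,\Car(\xi)$, and in a local coordinate
$$\Car\Big(\sum a_nu^n\frac{\dd u}{u}\Big)=\sum a_{pn}^{1/p}u^n\frac{\dd u}{u}.$$
In particular, a form killed by $\Car$ has no residues.

Let $X$ be an ordinary elliptic curve over $k$, so that $\Car$ is bijective on regular forms. Consider the plane of forms that are regular outside $0$ and have at most a double pole at $0$. Their images under $\Car$ have at most one simple pole, hence are regular. The kernel of $\Car$ on this plane is thus a line. It is spanned by a form $\theta_X$ with a double pole.

\begin{defi}
The curve $X$ is \emph{good} if the following holds. Whenever a form $\xi$ is regular outside $0$, has a triple pole at $0$ and satisfies $\Car(\xi)\in k\theta_X$, the forms $\xi$ and $\theta_X$ have no common zero.
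\end{defi}

\begin{lem}\label{lemma good}
Up to isomorphism, all but finitely many ordinary elliptic curves are good.
\end{lem}

\begin{proof}
Let $\xi$ be as in the definition. Assume first that $p=2m+1$ is odd, and write $X$ as $y^2=P(x)$. The form $\Car(\xi)$ has at most a simple pole and is a multiple of $\theta_X$, so it is zero. Hence $\xi$ is a combination of $\dd x$ and $\theta_X$ in which $\dd x$ occurs. A common zero of $\xi$ and $\theta_X$ is then a zero of $\dd x$, that is, a point of order $2$. Put this point at $(0,0)$ in a Legendre equation $P=x(x-1)(x-\lambda)$. Then $\theta_X$ is proportional to $x\,\dd x/y=xP^m\dd x/y^p$. As $\Car(\theta_X)=0$, the coefficient of $x^{p-1}$ in $xP^m$ vanishes. Up to sign, this coefficient is
$$\sum_{i=1}^m\binom mi\binom m{i-1}\lambda^i=m\lambda+\cdots,$$
which is a nonzero polynomial in $\lambda$.

For $p=2$, write $X$ as $y^2+xy=x^3+c$ with $c\neq0$. The form $\dd z=\dd x/x$ is regular and fixed by $\Car$. We may take $\theta_X=\dd x=x\,\dd z$, whose only zero is $(0,\sqrt c)$. The identity
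$$y\,\dd z=\Big(\frac{y+\sqrt c}{x}\Big)^2\dd x+x\,\dd x$$
gives $\Car(y\,\dd z)=\theta_X$. Write $\xi=(\kappa y+\mu x+\nu)\dd z$ with $\kappa\ne0$. The condition $\Car(\xi)\in k\theta_X$ forces $\nu=0$. So $\xi$ does not vanish at $(0,\sqrt c)$, and $X$ is good.
\end{proof}

From now on we choose $F$ so that every curve with an isogeny of degree at most $d$ onto $F$ is good.

\section{Enumerative problem and counts}

\subsection{Setting}

We treat the two problems together. In problem (I) put $n=g$, and let $\mathcal T=\A^g$ be the space of constraints. In problem (II) put $n=g-2$ and $\mathcal T=\A^{g-2}\times\Pic^L(\A)$. In both cases $\mathcal T$ is smooth over $R_0$ of relative dimension $g+n$.

Choose a general closed point of the special fibre of $\mathcal T$; only finitely many open conditions will be imposed on it. Let $R$ be the completed local ring of $\mathcal T$ at this point, and let $K$ be an algebraic closure of its fraction field. Over $K$ we have the generic surface $A$, generic points $P_1,\dots,P_n$, and in problem (II) a generic line bundle $\L$ of class $L$. Taking $\L$ generic is no restriction, since all line bundles in an ample class are translates of each other.

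\begin{defi}
A \emph{solution} is a genus $g$ curve in $A$ of class $L$ that contains $P_1,\dots,P_n$ and, in problem (II), belongs to $|\L|$. The number of solutions is $N^{(p)}_{g,d}$ in problem (I) and $N^{FLS,(p)}_{g,d}$ in problem (II).
\end{defi}

By constructibility, these are also the numbers of curves for all surfaces and constraints in a dense open set, over any algebraically closed field of characteristic $p$.

Stable maps of fixed genus and degree to a projective scheme over a noetherian base form a proper algebraic stack with finite stabilizers \cite{AO}. For a family of stable maps $f:C\to\A$, the line bundle $\det Rf_*\O_C$ commutes with base change, and on each geometric fibre it is the line bundle of the divisor $f_*[C]$ \cite{KM}. The stack of $n$-pointed genus $g$ stable maps of class $L$ thus has an evaluation map to $\mathcal T$. We denote by $\Z$ its base change to $\Spec R$. It is proper over $R$, and every solution is the image of a $K$-point of $\Z$.

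\subsection{Stable maps to the product}

\begin{defi}
Let $x_1,\dots,x_{g-1}$ be distinct points of $E$, let $y_0\in F$, and let $\varphi_i:F_i\to F$ be isogenies of degrees $d_i$ with $\sum d_i=d$. The associated \emph{comb} is the curve obtained by gluing the origin of each \emph{tooth} $F_i$ to the point $x_i$ of the \emph{spine} $E$. It is mapped to $E\times F$ by $x\mapsto(x,y_0)$ on the spine, and by $z\mapsto(x_i,y_0+\varphi_i(z))$ on $F_i$.
\end{defi}

\begin{prop}\label{proposition combs}
Every geometric point of the special fibre of $\Z$ is a comb. In problem (I), each component carries one marked point. In problem (II), the marked points lie on $g-2$ distinct teeth.
\end{prop}

\begin{proof}
The class $L_0$ has degree $1$ over $E$, and every map $E\to F$ is constant. So the image cycle is the sum of a curve $E\times y_0$ and of vertical fibres.

In problem (I), each component of the image contains at most one of the $g$ general points. There are thus at least $g-1$ distinct vertical fibres. In problem (II), the line bundle determines $y_0$, so the $g-2$ points lie on distinct vertical fibres and not on $E\times y_0$. As the line bundle is general, these fibres cannot be the only ones. Again there are at least $g-1$ of them.

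Each component of the image is dominated by a component of the source of positive geometric genus. Since the arithmetic genus is $g$, the source is a tree with exactly $g$ components of positive genus. These are smooth of genus one and have distinct images. Any other component is rational, hence contracted. A maximal connected contracted subcurve meets each elliptic component at most once, and no point constraint is a singular point of the reduced image. Such a subcurve would have at most two special points, which contradicts stability.
\end{proof}

We order the teeth according to their marked points. In problem (II) the unmarked tooth comes last. We write $\alpha_i,\beta_i$ for the $p$-adic integers attached to $\varphi_i$ and to a generator $e_i$ of $TF_i$.

\subsection{Statement of the results}

\subsubsection{Correspondence.} The first statement counts with multiplicity the maps that specialize to given combs.

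\begin{theo}\label{theorem correspondence}
The stack $\Z$ is a finite flat $R$-scheme. Each of its $K$-points is a map from a smooth curve which is birational onto its image. Let $\Z_\varphi$ be the union of the connected components of $\Z$ whose comb has isogenies $\varphi=(\varphi_1,\dots,\varphi_{g-1})$.
\begin{enumerate}[label=(\roman*)]
\item The degree of $\Z_\varphi$ over $R$ is $g\prod_i d_i\ins\varphi_i$ in problem (I), and $d_{g-1}\prod_i d_i\ins\varphi_i$ in problem (II).
\item At each $K$-point of $\Z_\varphi$, the $p$-primary part of $\ker f^*$ is $G_{a,b}$, where $a=\min_i v_p(\alpha_i)$ and $b=\min_iv_p(\beta_i)$. In particular the type is $(a,b)$, and $p^{a+b}\mid d$.
\end{enumerate}
\end{theo}

\subsubsection{Immersions and transversality.} The next two statements give conditions under which the multiplicities are equal to one.

\begin{theo}\label{theorem immersion}
A $K$-point of $\Z$ of type $(a,b)$ is an immersion if and only if $b=0$. If $b>0$, its image is everywhere tangent to a nonzero invariant vector field.
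\end{theo}

\begin{prop}\label{proposition reduced}
Let $(f,z_1,\dots,z_n)$ be a $K$-point of $\Z$ with $b=0$. The marked points $z_i$ are independent generic points of the curve over the field of definition of the unmarked map. The scheme $\Z_K$ is reduced at this point in problem (I), and also in problem (II) if $a=0$.
\end{prop}

\subsubsection{The counts.} Recall that $V(y^d)=y^{pd}$.

\begin{theo}\label{theorem formulas}
For every prime $p$ and every $g\geqslant2$,
\begin{align*}
\sum_d N^{(p)}_{g,d}\,y^d&=\frac{1-p^{2g-2}V}{1-V}\Big(g\,(DG_2)^{g-1}\Big),\\
\sum_d N^{FLS,(p)}_{g,d}\,y^d&=\frac{(1-p^{g}V)(1-p^{2g-1}V)}{(1-p^{g-1}V)(1-pV)}\Big((DG_2)^{g-2}D^2G_2\Big).
\end{align*}
\end{theo}

\section{Proof of the results}

\subsection{Proof of the correspondence theorem}

\subsubsection{Smoothing a node.} Fix nonzero regular forms $\omega_E$, $\omega_F$ and $\omega_{F_i}$ on our elliptic curves, all fixed by $\Car$. Consider the universal deformation of the stable pointed curve underlying a comb. Its base is smooth of dimension $3g-3+n$. At the $i$-th node it has an equation $uv=t_i$, where $u$ restricts to a coordinate on $E$ and $v$ to a coordinate on $F_i$. We require that $\dd u=\omega_E$ and $\dd v=\omega_{F_i}$ at the node. This determines $t_i$ up to a unit with residue $1$.

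The Jacobian of the family is a principally polarized deformation of $E\times\prod F_i$. Put $e_0=e_E$. The Serre--Tate parameters $q_{ij}=q(e_i,e_j)$, for $0\leqslant i,j\leqslant g-1$, satisfy $q_{ij}=q_{ji}$.

\begin{lem}\label{lemma node}
For $i\geqslant1$ we have $q_{i0}-1=w_it_i$, where $w_i$ is a unit. The residue of $w_i$ in $k$ does not depend on the positions $x_1,\dots,x_{g-1}$.
\end{lem}

\begin{proof}
Where $t_i=0$, the $i$-th tooth splits off the Jacobian and $q_{i0}=1$. So $t_i$ divides $q_{i0}-1$. The residue of the quotient can be computed on any deformation over $k[\varepsilon]/(\varepsilon^2)$ with $t_i=\varepsilon$. Take such a deformation $C_\varepsilon$ of the genus two curve $E\cup F_i$, and attach the other teeth along sections without smoothing their nodes. They split off the Jacobian. Hence the residue depends only on $E\cup F_i$, and by translation it does not depend on $x_i$ either.

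Suppose that the residue is zero. Then the Jacobian of $C_\varepsilon$ is a product, and the contraction $E\cup F_i\to E$ extends to a map from $C_\varepsilon$ to a deformation of $E$. Pull back a local coordinate at $x_i$ by this map. On $F_i\smallsetminus\{0\}$ the result is $\varepsilon h$, with $h$ a regular function. At the node it is $cu+O(u^2)+\varepsilon r(u,v)$ with $c\neq0$. Substituting $u=\varepsilon/v$ gives $h=c/v+r(0,v)$. An elliptic curve has no function with a single simple pole, so this is a contradiction.
\end{proof}

\subsubsection{Equations of $\Z$.}

\begin{proof}[Proof of Theorem \ref{theorem correspondence}]
The constraints leave finitely many marked combs. Their automorphism group schemes are trivial: the underlying curve is stable, and an automorphism of $(F_i,0)$ that commutes with $\varphi_i$ is the identity. As $\Z$ is proper over the complete local ring $R$, it is a finite $R$-scheme. It is the disjoint union of the spectra of the deformation rings $B$ of these combs.

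\emph{Flatness.} For a family of nodal curves $C$ with a section, a map $f:C\to\A$ is the same as the image of the section together with a homomorphism $f^*:\A^\vee\to\Pic^0C$. For a comb, this homomorphism and its dual $f_*$ act on Tate modules by
$$f^*e_E=e_0,\qquad f^*e_F=\sum_{j\geqslant1}\beta_je_j,\qquad f_*e_0=e_E,\qquad f_*e_i=\alpha_ie_F .$$
By (ST2), it lifts if and only if
\begin{equation}\label{eq ST}
q_{00}=Q_{EE},\qquad q_{i0}=Q_{FE}^{\,\alpha_i},\qquad \prod_{j\geqslant1}q_{ij}^{\,\beta_j}=Q_{FF}^{\,\alpha_i}\qquad(1\leqslant i\leqslant g-1),
\end{equation}
and $\prod_{j\geqslant1}q_{0j}^{\beta_j}=Q_{EF}$. The last equation follows from \eqref{eq ST} and \eqref{eq polarization}, because $\sum\alpha_j\beta_j=d$.

So $B$ is a quotient of a power series ring over $R$ in $(3g-3+n)+2$ variables, the last two giving the image of the section. The equations are the $2g-1$ equations \eqref{eq ST} and the $g+n$ equations imposed by the constraints. There are as many equations as variables, and $B$ is finite over the regular ring $R$. Hence $B$ is a complete intersection of the same dimension as $R$, and it is flat over $R$.

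\emph{The generic fibre.} At a $K$-point we have $q_{i0}=Q_{FE}^{\alpha_i}\neq1$. Thus $t_i\neq0$ for all $i$, and the curve is smooth. The map is birational onto its image because $L$ is primitive. Statement (ii) follows from (ST3) and the above formulas for $f^*$ and $f_*$.

\emph{The degree.} By flatness it suffices to compute the length of the special fibre. There all $Q_{XY}$ equal $1$, so $t_i=0$ by \eqref{eq ST} and Lemma \ref{lemma node}. By rigidity, a deformation of the comb in the constant surface is again a comb. It is given by deformations of the $x_i$, of $y_0$, of the isogenies $\varphi_i$ and of the marked points. The deformations of $\varphi_i$ with fixed target are described by the equation $q_{ii}^{\beta_i}=1$, which has length $\ins\varphi_i$.

A point constraint on the tooth $F_i$ determines $x_i$ and confines the marked point to a fibre of $\varphi_i$, of length $d_i$. In problem (I), the remaining constraint determines $y_0$ and the marked point of the spine, and there are $g$ choices for this constraint. In problem (II), the line bundle of the comb is $\O(E\times y_0+\sum d_i\,x_i\times F)$. Fixing it determines $y_0$ and confines $x_{g-1}$ to a fibre of the multiplication by $d_{g-1}$, of length $d_{g-1}^2$. This proves (i).
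\end{proof}

\subsection{The solutions with $b=0$ are immersed}

\begin{proof}[Proof of Theorem \ref{theorem immersion}]
Assume $b>0$. Since $f^*$ kills $G_{0,b}$, the map $f$ factors through the isogeny $\pi$ of Lemma \ref{lemma isogeny} for $(0,b)$. The kernel of $\pi$ is $\mu_{p^b}$, so $\dd\pi$ has rank one. The differential of $f$ therefore takes its values in a constant line. It is given by a single regular $1$-form on a curve of genus $g\geqslant2$, and so it vanishes somewhere.

Now assume $b=0$, which means that at least one $\varphi_j$ is separable. Being an immersion from a smooth curve is an open condition. It is therefore enough to find one such point on each irreducible component of $\Z_\varphi$.

Consider a local homomorphism $R\to k[[s]]$ that sends $Q_{FE}$ to $1+s$. Let $O$ be the valuation ring of an algebraic closure of $k((s))$, with absolute value $|\cdot|$. It is perfect and henselian, with residue field $k$. Each irreducible component of $\Z_\varphi$ is finite and surjective over $\Spec R$, so it has an $O$-point above this homomorphism. This point is a map $f:C\to\A_O$ whose special fibre is a comb. By \eqref{eq ST} and Lemma \ref{lemma node},
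\begin{equation}\label{eq t}
t_i=w_i^{-1}\big((1+s)^{\alpha_i}-1\big)\neq0 .
\end{equation}

The invariant forms on $\A_O$ that are fixed by the Cartier operator are the points of a finite \'etale $O$-scheme. So $\omega_E$ and $\omega_F$ lift to such forms. Let $\omega$ and $\omega'$ be the pull-backs of these lifts to $C$. They are fixed by $\Car$. We shall prove that they have no common zero on the generic fibre.

\medskip

\emph{Step 1: leading terms.} Let $\xi\ne0$ be a regular form on the generic fibre, and let $X$ be a component of the comb. Choose a scalar $\rho$ such that $\xi/\rho$ is integral at the generic point of $X$, with nonzero reduction $\xi_X$. Put $\|\xi\|_X=|\rho|$. The form $\xi_X$ is regular away from the nodes. If a zero of $\xi$ specializes to a point of $X$ that is not a node, then $\xi_X$ vanishes there.

The points that specialize to the $i$-th node form the annulus $|t_i|<|u|<1$. On it we expand $\xi=\sum_{m\in\ZZ}\xi_mu^m\,\dd u/u$. Then
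$$\|\xi\|_E=\max_m|\xi_m|,\qquad \|\xi\|_{F_i}=\max_m|\xi_m|\,|t_i|^m .$$
Let $m^+(\xi)$ be the smallest index at which the first maximum is attained, and $m^-(\xi)$ the largest index at which the second is attained. Since $|t_i|<1$, we have
$$m^-(\xi)\leqslant m^+(\xi).$$
In case of equality one term dominates on the whole annulus, and $\xi$ has no zero there. The form $\xi_E$ has order $m^+-1$ at $x_i$, and $\xi_{F_i}$ has order $-m^--1$ at the origin. We record two facts.
\begin{enumerate}[label=(\alph*)]
\item Either $m^-(\xi)=-1$ and $\xi_{F_i}$ is regular, or $m^-(\xi)\geqslant1$. Indeed, a nonzero regular form on $F_i$ has no zero, and no form has a single simple pole.
\item If $\Car(\xi)=\xi$ and $\|\xi\|_X<1$, then $\Car(\xi_X)=0$. This follows from $\Car(\xi/\rho)=\rho^{1-1/p}\,\xi/\rho$. As $X$ is ordinary, $\xi_X$ is then not regular. For $X=F_i$ we get $m^-(\xi)\geqslant1$.
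\end{enumerate}

\medskip

\emph{Step 2: the zeros of $\omega$.} The form $\omega$ reduces to $\omega_E$ on the spine and to zero on each tooth. So $m^+(\omega)=1$ at each node, and $m^-(\omega)=1$ by (b). Consequently $\|\omega\|_{F_i}=|t_i|$, and the leading term of $\omega$ on $F_i$ is a multiple of $\theta_{F_i}$. Every zero of $\omega$ thus specializes to a zero of some $\theta_{F_i}$.

If $\varphi_i$ is separable, then $\omega'$ reduces on $F_i$ to the nowhere vanishing form $\varphi_i^*\omega_F$. No common zero can specialize to such a tooth. It remains to treat the inseparable teeth.

\medskip

\emph{Step 3: the form $\omega'$ on the spine.} The form $\omega'$ is nonzero, since some tooth is separable, and it reduces to zero on the spine. Choose $\tau$ with $|\tau|=\|\omega'\|_E<1$, and let $\eta$ be the reduction of $\omega'/\tau$ on $E$. By (b), $\Car(\eta)=0$.

If $\varphi_i$ is inseparable, then $\|\omega'\|_{F_i}<1$. Hence $m^+(\omega')\geqslant m^-(\omega')\geqslant1$ at the $i$-th node, and $\eta$ is regular at $x_i$.

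If $\varphi_j$ is separable, then $m^+(\omega')\geqslant m^-(\omega')=-1$ at the $j$-th node, and $\eta$ has at most a double pole at $x_j$. Write $\varphi_j^*\omega_F=\delta_j\omega_{F_j}$ with $\delta_j\in k^*$. Substituting $u=t_j/v$ shows that the coefficient $\omega'_{-1}$ at this node is $-\delta_jt_j$ times a unit with residue $1$. So the coefficient $c_j$ of $u^{-2}\dd u$ in $\eta$ is the residue of $-\delta_jt_j/\tau$.

Write $\theta_E=\wp\,\omega_E$, scaled so that $\wp$ has leading coefficient $1$ in a coordinate whose differential at $0$ is $\omega_E$. The form $\eta-\sum_jc_j\wp(x-x_j)\omega_E$ has at most simple poles and is killed by $\Car$. It is therefore regular, and then zero. Thus
$$\eta=h\,\omega_E,\qquad h(x)=\sum_{\varphi_j\text{ separable}}c_j\,\wp(x-x_j),$$
and the $c_j$ are not all zero. The projective point $[c_j]$ is the specialization of $[\delta_jt_j]$. By \eqref{eq t} and Lemma \ref{lemma node}, it depends on $E$ and $\varphi$, but not on the positions of the teeth.

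The function $\wp$ has degree $2$, so it is not a $p$-th power. The exact form $\dd\wp$ is then nonzero, hence not regular, and its only pole is the origin. It follows that $\dd h\neq0$. Since $h$ does not involve the positions of the inseparable teeth, the condition
\begin{equation}\label{eq general}
\dd h(x_i)\neq0\quad\text{for every inseparable }\varphi_i
\end{equation}
holds on a dense open subset of $E^{g-1}$.

There are finitely many tuples $\varphi$. So \eqref{eq general} holds for all our combs, provided that the closed point of $\mathcal T$ was chosen general. In problem (II) this uses that the map $(x_1,\dots,x_{g-1})\mapsto(x_1,\dots,x_{g-2},\sum d_ix_i)$ is an isogeny of $E^{g-1}$.

\medskip

\emph{Step 4: an inseparable tooth.} Let $\varphi_i$ be inseparable. We expand at the $i$-th node and put
$$c=\omega'_1/\omega_1,\qquad \xi=\omega'-c\,\omega,$$
so that $\xi_1=0$. We have $|c|\leqslant|\tau|$, and the residue of $c/\tau$ is $h(x_i)$. The form $\xi/\tau$ reduces on the spine to $(h-h(x_i))\omega_E$, which has a simple zero at $x_i$ by \eqref{eq general}. Hence $m^+(\xi)=2$ and $|\xi_2|=|\tau|$. If $|\rho|=\|\xi\|_{F_i}$, we obtain
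\begin{equation}\label{eq rho}
|\tau|\,|t_i|^2\leqslant|\rho|<1 .
\end{equation}

The form $\xi$ need not be fixed by $\Car$, but $\Car(\xi)=\omega'-c^{1/p}\omega=\xi+(c-c^{1/p})\omega$. Therefore
$$\Car\Big(\frac\xi\rho\Big)=\rho^{1-1/p}\,\frac\xi\rho+\frac{(c-c^{1/p})\,t_i}{\rho^{1/p}}\cdot\frac{\omega}{t_i}.$$
The first term reduces to zero on $F_i$. By \eqref{eq rho}, the scalar in the second term has absolute value at most $|t_i|^{1-2/p}\leqslant1$. Reducing on $F_i$ and using Step 2, we find
$$\Car(\xi_{F_i})\in k\,\theta_{F_i}.$$

In particular $\xi_{F_i}$ is not regular, so $1\leqslant m^-(\xi)\leqslant m^+(\xi)=2$ by (a). As $\xi_1=0$, this forces $m^-(\xi)=2$. In other words $\xi_{F_i}$ has a triple pole. Since $F_i$ is good, $\xi_{F_i}$ and $\theta_{F_i}$ have no common zero. A common zero of $\omega$ and $\omega'$ is also a zero of $\xi$, so it cannot specialize to $F_i$. Together with Step 2, this shows that $f$ is an immersion on the generic fibre.
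\end{proof}

\subsection{Transversality}

\begin{proof}[Proof of Proposition \ref{proposition reduced}]
Let $K_0\subset K$ be the algebraic closure of the fraction field of $R_0$. Fields of definition are taken over $K_0$. By Theorem \ref{theorem immersion}, $f:C\to A$ is an immersion, and its normal bundle is the canonical bundle $\Omega_C$. The space of unmarked maps has tangent space $H^0(\Omega_C)$ at $f$. So the field of definition of $f$ has transcendence degree at most $g$. The constraints have transcendence degree $g+n$. Hence the $z_i$ are independent generic points of $C$.

In problem (I), the tangent space of $\Z_K$ is the space of regular forms that vanish at $z_1,\dots,z_g$. It is zero because these points are generic.

In problem (II), the tangent space consists of the forms that vanish at $z_1,\dots,z_{g-2}$ and lie in the kernel of the derivative $H^0(\Omega_C)\to H^1(\O_A)$ of the map to $\Pic^L(A)$. Put $D=f(C)$, whose dualizing sheaf is $\O_D(D)$. The derivative is the composition
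$$H^0(\Omega_C)\longrightarrow H^0(\O_D(D))\longrightarrow H^1(\O_A).$$
The second arrow is the connecting homomorphism. The first is the trace, as one checks on the smooth locus of $D$. The composition is thus Serre dual to $f^*:H^1(\O_A)\to H^1(\O_C)$. The kernel of this last map is the Lie algebra of $\ker(A^\vee\to\Pic^0C)$, which is zero when $a=0$. So the derivative is onto and its kernel has dimension $g-2$. No nonzero form in this kernel vanishes at $g-2$ generic points.
\end{proof}

\subsection{Proof of the formulas}

In this section $N_{g,d}$ and $N^{FLS}_{g,d}$ simply denote the coefficients of the series \eqref{eq BL}.

\begin{proof}[Proof of Theorem \ref{theorem formulas}]
We first count the solutions of multiplicity one, and then obtain the others through isogenies. By Proposition \ref{proposition reduced}, the points $P_i$ are smooth points of any solution with $b=0$. Such a solution therefore comes from exactly one $K$-point of $\Z$.

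Let $\pi:A'\to A$ be as in Lemma \ref{lemma isogeny}. A map $f:C\to A$ from a smooth curve factors as $\pi\circ f'$ if and only if $f^*$ kills $G_{a,b}$, and then $\ker f'^*=\ker f^*/G_{a,b}$. Since $\pi_*$ is injective on N\'eron--Severi groups, $f$ has class $L$ if and only if $f'$ has class $L'$. In that case both maps are birational onto their images, because the classes are primitive.

\medskip

\emph{Problem (I).} By Theorem \ref{theorem correspondence} and Lemma \ref{lemma count isogenies}, the scheme $\Z_K$ has length
$$g\sum_{d_1+\dots+d_{g-1}=d}\ \prod_id_i\sigma_1(d_i)=N_{g,d}.$$
Its part with $b>0$ has length $g\sum\prod_i d_i\,p\,\sigma_1(d_i/p)=p^{2g-2}N_{g,d/p}$. The rest is reduced by Proposition \ref{proposition reduced}. So the number of solutions with $b=0$ is
$$I_d=N_{g,d}-p^{2g-2}N_{g,d/p}.$$
For a given $b$, use the isogeny $\pi$ attached to $(0,b)$. It is bijective on points, and the preimages of the $P_i$ are generic. By Theorem \ref{theorem correspondence}(ii), it identifies the solutions on $A$ with this value of $b$ and the solutions on $A'$ with value $0$. Hence $N^{(p)}_{g,d}=\sum_{b\geqslant0}I_{d/p^b}$, which is the first formula.

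\medskip

\emph{Problem (II).} Consider the part of $\Z_K$ on which all $\alpha_i$ are divisible by $p^a$ and all $\beta_i$ by $p^b$. Its length is
$$\sum_{d_1+\dots+d_{g-1}=d}d_{g-1}\prod_id_i\,p^b\sigma_1\Big(\frac{d_i}{p^{a+b}}\Big)=p^{ag+b(2g-1)}N^{FLS}_{g,d/p^{a+b}} .$$
Let $M_d$ be the number of solutions of type $(0,0)$. Inclusion and exclusion, together with Proposition \ref{proposition reduced}, give
\begin{equation}\label{eq M}
\sum_dM_d\,y^d=(1-p^gV)(1-p^{2g-1}V)\sum_dN^{FLS}_{g,d}\,y^d .
\end{equation}

Now fix $(a,b)$ and the associated isogeny $\pi$. Its kernel has $p^a$ points, so the points $P_i$ can be lifted to $A'$ in $p^{a(g-2)}$ ways. The norm map $\Pic^0A'\to\Pic^0A$, precomposed with $\pi^\vee$, is the multiplication by $p^{a+b}$. The kernel of this multiplication has $p^{2a+2b}$ points, and that of $\pi^\vee$ has $p^b$ points. So $\L$ is the norm of exactly $p^{2a+b}$ line bundles of class $L'$.

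Each choice of lifts of the points and of the line bundle is a generic constraint on $A'$. It has $M_{d/p^{a+b}}$ solutions $D'$ of type $(0,0)$. Their images $D=\pi(D')$ are solutions of type $(a,b)$ on $A$, and all such solutions arise in this way by Theorem \ref{theorem correspondence}(ii).

It remains to see how often each $D$ occurs. The marked points are generic on the normalization of $D'$, so each $P_i$ is a smooth point of $D$ and has a single preimage on $D'$. Thus $D'$ determines the lifts of the constraints. The normalization map of $D$ has $p^a$ lifts to $A'$, which differ by the points of $\ker\pi$. Their images are distinct, because $D'\to D$ is birational. So each $D$ occurs $p^a$ times, and the number of solutions of type $(a,b)$ is
\begin{equation}\label{eq type}
\frac{p^{a(g-2)}\,p^{2a+b}}{p^a}\,M_{d/p^{a+b}}=p^{a(g-1)+b}M_{d/p^{a+b}} .
\end{equation}
Summing over $a,b\geqslant0$ and using \eqref{eq M} gives the second formula.
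\end{proof}

\section{Examples}

\begin{expl}
Let $g=2$ and $d=p^rm$ with $p\nmid m$. The complex number is $N^{FLS}_{2,d}=d^2\sigma_1(d)$, and Theorem \ref{theorem formulas} gives
$$N^{FLS,(p)}_{2,d}=(r+1)\,p^r\,m^2\sigma_1(m).$$
This agrees with the description of genus two curves by isogenies from principally polarized surfaces. The kernel $\ZZ/d\times\mu_d$ of the polarization has $(r+1)\sigma_1(m)$ maximal isotropic subgroup schemes. Each gives one curve up to translation, and the translations that preserve the linear system are the $p^rm^2$ points of the kernel.
\end{expl}

\begin{expl}
For $g=3$, the numbers of curves through one general point in a linear system are as follows.
$$\begin{array}{c|ccccc}
d&2&3&4&5&6\\\hline
\text{over }\CC&1&18&120&500&1620\\
p=2&1&18&86&500&1008\\
p=3&1&18&120&500&1362
\end{array}$$
Among the $86$ curves for $p=2$ and $d=4$, there are $80$ of type $(0,0)$, four of type $(1,0)$ and two of type $(0,1)$. Only the last two fail to be immersed.
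\end{expl}

\begin{expl}\label{example tropical}
For the stretched configuration of \cite[Section 5]{Bl2}, a tropical solution $\Gamma$ in the class $(1,d)$ has one horizontal loop and $g-1$ vertical loops. Suppose that the $i$-th vertical loop winds $k_i$ times and has weight $w_i$, so that $\sum k_iw_i=d$. The multiplicities $\Lambda^\Sigma_\Gamma m_\Gamma$ of the curves with these data add up to $k_{g-1}w_{g-1}\prod_ik_iw_i^2$.

Let $p^{a(\Gamma)}$ be the $p$-part of $\gcd(k_i)$, the index of $H_1(\Gamma,\ZZ)$ in the period lattice. Let $p^{b(\Gamma)}$ be the $p$-part of $\gcd(w_i)$, the index of the lattice spanned by the slopes. The computation leading to \eqref{eq M} shows that the curves with given $(a,b)$ contribute $p^{ag+b(2g-1)}M_{d/p^{a+b}}$ to the complex count. Comparing with \eqref{eq type}, we obtain for this configuration
$$N^{FLS,(p)}_{g,d}=\sum_\Gamma\frac{\Lambda_\Gamma^\Sigma}{p^{a(\Gamma)}}\cdot\frac{m_\Gamma}{p^{(2g-2)b(\Gamma)}} .$$
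\end{expl}

\begin{thebibliography}{BOPY}

\bibitem[AO]{AO} D. Abramovich and F. Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. 276 (2001), 89--100.

\bibitem[Bl1]{Bl1} T. Blomme, \emph{Tropical curves in abelian surfaces I: enumeration of curves passing through points}, arXiv:2202.07250.

\bibitem[Bl2]{Bl2} T. Blomme, \emph{Tropical curves in abelian surfaces II: enumeration of curves in linear systems}, arXiv preprint, 2022.

\bibitem[Bl3]{Bl3} T. Blomme, \emph{A short proof of the multiple cover formula for point insertions}, 2025.

\bibitem[BC]{BC} T. Blomme and F. Carocci, \emph{Multiple cover formulas for abelian surfaces via correlated invariants}, preprint, 2025.

\bibitem[BL]{BL} J. Bryan and N. C. Leung, \emph{Generating functions for the number of curves on abelian surfaces}, Duke Math. J. 99 (1999), 311--328.

\bibitem[BOPY]{BOPY} J. Bryan, G. Oberdieck, R. Pandharipande and Q. Yin, \emph{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. 5 (2018), 398--463.

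\bibitem[CHT]{CHT} K. Christ, X. He and I. Tyomkin, \emph{On the Severi problem in arbitrary characteristic}, Publ. Math. IH\'ES 137 (2023), 1--45.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{The moduli spaces of polarized abelian varieties}, Math. Ann. 295 (1993), 485--503.

\bibitem[He]{He} Y. Henrio, \emph{Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des couronnes $p$-adiques formels}, arXiv:math/0011098.

\bibitem[Ka]{Ka} N. Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem[KM]{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.

\bibitem[KL]{KL} A. L. Knutsen and M. Lelli-Chiesa, \emph{Genus two curves on abelian surfaces}, arXiv:1901.07603.

\bibitem[KLM]{KLM} A. L. Knutsen, M. Lelli-Chiesa and G. Mongardi, \emph{Severi varieties and Brill--Noether theory of curves on abelian surfaces}, arXiv:1503.04465.

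\bibitem[NO]{NO} P. Norman and F. Oort, \emph{Moduli of abelian varieties}, Ann. of Math. 112 (1980), 413--439.

\bibitem[OP]{OP} G. Oberdieck and R. Pandharipande, \emph{The multiple cover formula for $K3$ and abelian surfaces}, arXiv:2605.30008.

\bibitem[Ty]{Ty} I. Tyomkin, \emph{On Zariski's theorem in positive characteristic}, J. Eur. Math. Soc. 15 (2013), 1783--1803.

\bibitem[Za]{Za} A. Zahariuc, \emph{The Severi problem for abelian surfaces in the primitive case}, arXiv:1811.01281.

\end{thebibliography}

\end{document}
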